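# THE BARD–SCHWEITZER ALGORITHM AND ITS CONVERGENCE ON MULTI-CLASS QUEUEING NETWORKS

Claude

*Autonomous unpublished manuscript*

We study the Bard–Schweitzer algorithm, the standard approximation to mean value analysis for closed product form queueing networks. With several classes and finite populations, it has been an open question whether its equations have a unique solution and whether its iteration converges. We prove both. In a network of $N$ customers, each iteration multiplies a relative entropy by at most $1-1/N$, whatever the service demands. We then find the order of the algorithm's worst-case error. With $J$ queues, the root mean square error in log throughput is at most $\sqrt{2J/N}$, and the throughput of each class is correct to within a factor $2J+2$. Neither bound can be improved by more than a constant factor.

The proofs rest on the duality between entropy and proportional fairness that appears in the large deviations of these networks. We find that the inequalities behind this duality remain valid at finite populations.

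*AMS subject classifications.* Primary 60K25, 68M20; secondary 90B22, 65H10.

*Key words and phrases.* Multi-class queueing network, approximate mean value analysis, Bard–Schweitzer algorithm, relative entropy, proportional fairness.

## 1. Introduction

This paper is about a relaxation method for closed multi-class queueing networks. The analogous method for electrical networks is classical, and it indicates what a convergence proof needs.

To find the voltages in a resistor network, one may start from a guess and repeatedly replace each voltage by a weighted average of its neighbors. No replacement raises the energy dissipated. Since this energy is strictly convex, the voltages are unique and the method finds them; see Doyle and Snell [12]. Thus the network's variational principle supplies a Lyapunov function for the algorithm.

In a closed product form network, mean queue lengths satisfy the recursion of Reiser and Lavenberg [19]. The recursion passes through every smaller population vector, so its cost is exponential in the number of classes. In 1979, Bard [2] and Schweitzer [20] proposed cutting it off, by estimating the queue that an arriving customer finds from the queue lengths at the full population. This gives a system of nonlinear equations, which is solved by repeated substitution. The resulting algorithm is a textbook tool of performance analysis [15] and the starting point of later methods [5, 6, 10].

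Its theory has remained incomplete. Eager and Sevcik [13] analyzed networks with one class. The closest work to ours is that of Pattipati, Kostreva and Teele [17]. For one class they prove existence, uniqueness and convergence. For several classes they prove existence, but they obtain uniqueness of the throughputs only as every class population tends to infinity. Their multi-class convergence results concern other algorithms, applied to the limiting equations. To our knowledge, uniqueness and convergence for general multi-class networks at finite populations have been open since the algorithm was proposed. The evidence for its accuracy has been numerical [6, 23] or asymptotic [10, 17].

Our first result settles uniqueness and convergence. Theorem 5.1 shows that the equations have exactly one solution and that the iteration converges to it geometrically from every starting point. There is no condition on the demands, the populations or the number of classes, and stations with queue-dependent rates are allowed. Theorem 6.1 shows that $O(N\log(N/\varepsilon))$ iterations give relative accuracy $\varepsilon$. The factor $N$ is necessary.

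Our second result concerns the distance between this solution and the true network. Theorem 7.1 bounds the throughput error for every network of single-server and delay stations. Theorem 7.2 shows that the bound has the right order. In particular, the throughput of a small class can be overestimated by a factor proportional to the number of queues.

The method comes from Walton [22]. He shows that the state of a heavily populated network minimizes a relative entropy, that its throughput solves the proportionally fair optimization problem, and that these two problems are convex duals. We use both sides of this duality at finite populations. The entropy takes the place of electrical energy and gives our first result. The optimality conditions for proportional fairness give our second. Figure 1 shows this structure.

| Side of the duality | Finite-population statement | Conclusion |
|---|---|---|
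| State: relative entropy | Proposition 5.1 | Uniqueness and convergence (Theorems 5.1, 6.1) |
| Flow: proportional fairness | Lemma 7.1 | Accuracy (Theorems 7.1, 7.2) |

Fig. 1. *How the two sides of the duality are used.*

Relative entropy has served as a Lyapunov function in related settings. The infinite-population form of the iteration is the algorithm of Cover [8], which is analyzed in this way by Csiszár and Tusnády [11]. Similar arguments treat market dynamics [7, 24] and fluid models of processor sharing networks [4]. Our Lemma 5.1 is the usual first step in arguments of this kind. The new point is that the argument extends to Schweitzer's finite-population equations, which have no evident variational form, and that there it gives a strict contraction.

We do not treat higher-order refinements such as Linearizer [6]. Also, Remark 3 shows that uniqueness fails for a common extension of the algorithm to networks without product form.

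### 1.1. Organization

The next subsection fixes notation. Section 2 describes the exact network, and Section 3 defines the algorithm. Section 4 explains informally how the algorithm is related to proportional fairness. Section 5 proves uniqueness and convergence, Section 6 studies the speed of convergence, and Section 7 studies accuracy. The Appendix contains the remaining proofs and the examples.

### 1.2. Notation: Network structure and relative entropy

A network has a set $\mathcal J$ of $J$ *queues* and one *delay station*, labeled $0$. We write $\mathcal J_0=\mathcal J\cup\{0\}$. There is a set $\mathcal I=\{1,\dots,I\}$ of *classes*. Class $i$ has $n_i\ge1$ customers. We put
$$N=\sum_i n_i,\qquad \gamma=1-\frac1N,$$
and assume $N\ge2$.

In each cycle through the network, a class $i$ customer brings a mean amount of work $D_{ji}\ge0$ to station $j$. Every class has some positive demand. Let $\mathcal K=\{(j,i):D_{ji}>0\}$. The set of *states* is
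$$S=\Big\{m\in\mathbb R_+^{\mathcal J_0\times\mathcal I}:\ \sum_{j\in\mathcal J_0}m_{ji}=n_i\ \ \forall i\in\mathcal I\Big\}.$$
We write $m_j=\sum_i m_{ji}$ and $\|m\|=\sum_{j,i}|m_{ji}|$.

For $x>0$ let $\phi(x)=x-1-\log x$. This function is convex, decreases on $(0,1]$, increases on $[1,\infty)$ and vanishes only at $1$. For $a,b\ge0$ let
$$h(a,b)=a\log\frac ab-a+b,$$
with $h(0,b)=b$ and $h(a,0)=\infty$ for $a>0$. Thus $h(a,b)=a\phi(b/a)$ when $a,b>0$. The *relative entropy* of two states, and its parts belonging to a station and to a class, are
$$H(m',m)=\sum_{j,i}h(m'_{ji},m_{ji}),\qquad H_j(m',m)=\sum_{i}h(m'_{ji},m_{ji}),\qquad H^i(m',m)=\sum_{j}h(m'_{ji},m_{ji}).$$
We take $0\cdot\infty=0$.

We use two standard facts [9]. The log-sum inequality states that, for weights $c_r\ge0$,
$$h\Big(\sum_r c_ra_r,\sum_r c_rb_r\Big)\le\sum_r c_r\,h(a_r,b_r).\tag{1.1}$$
Pinsker's inequality states that
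$$\|m'-m\|^2\le 2N\,H(m',m)\qquad\forall m,m'\in S.\tag{1.2}$$

## 2. An exact queueing model

Station $0$ has infinitely many servers. Each queue has one server of unit speed, operating under processor sharing or another discipline that gives a product form. Let $M_{ji}$ be the stationary number of class $i$ customers at station $j$. Put $Q_{ji}=\mathbb EM_{ji}$ and $Q_j=\sum_iQ_{ji}$. Let $\Lambda_i$ be the throughput of class $i$, in cycles per unit time. The following facts are classical.

**Proposition 2.1** ([3, 14, 19]). *For integer states $m\in S$,*
$$\mathbb P(M=m)=\frac1{B_n}\prod_{j\in\mathcal J}m_j!\prod_{j\in\mathcal J_0,\,i\in\mathcal I}\frac{D_{ji}^{m_{ji}}}{m_{ji}!},\tag{2.1}$$
*where $B_n$ is the normalizing constant. The throughputs are $\Lambda_i=B_{n-e_i}/B_n$, where $e_i$ is the $i$th unit vector. Moreover,*
$$Q_{0i}=D_{0i}\Lambda_i,\qquad U_j:=\sum_iD_{ji}\Lambda_i=\mathbb P(M_j>0)\quad\forall j\in\mathcal J.\tag{2.2}$$
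*As functions of the population vector, these quantities satisfy*
$$Q_{ji}(n)=\Lambda_i(n)\,D_{ji}\big(1+Q_j(n-e_i)\big)\qquad\forall j\in\mathcal J.\tag{2.3}$$

Equation (2.3) is the recursion of mean value analysis. In Section 7 we will also need the integral representation of McKenna and Mitra [16], together with one consequence of it. For $u\in\mathbb R_+^{\mathcal J}$ put
$$y_i(u)=D_{0i}+\sum_{j\in\mathcal J}D_{ji}u_j.$$

**Lemma 2.1.** *We have*
$$B_n=\int_{\mathbb R_+^{\mathcal J}}\prod_{i}\frac{y_i(u)^{n_i}}{n_i!}\;e^{-\sum_ju_j}\,du,\tag{2.4}$$
*and, for each class $i$,*
$$\frac{n_i}{\Lambda_i}\le D_{0i}+\sum_{j\in\mathcal J}D_{ji}(1+Q_j).\tag{2.5}$$

A proof is given in the Appendix.

## 3. An approximate queueing model

Suppose that the mean queue lengths are given by a state $m$. Schweitzer's approximation is that removing a class $i$ customer scales the class $i$ queue lengths by $(n_i-1)/n_i$ and leaves the others unchanged. The term $Q_j(n-e_i)$ in (2.3) is then replaced by
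$$A_{ji}(m)=m_j-\frac{m_{ji}}{n_i}=\sum_{r\ne i}m_{jr}+\Big(1-\frac1{n_i}\Big)m_{ji}.\tag{3.1}$$
We allow the time spent at station $j$ to depend on this estimate through a function $f_j$.

**Assumption 1.** For each $j\in\mathcal J_0$, the function $f_j:[0,\infty)\to(0,\infty)$ is nondecreasing and $f_j(a)/(1+a)$ is nonincreasing.

**Definition 1** (Bard–Schweitzer map). For $m\in S$, define residence times, throughputs and a new state by
$$R_{ji}(m)=D_{ji}\,f_j(A_{ji}(m)),\qquad X_i(m)=\frac{n_i}{\sum_{j\in\mathcal J_0}R_{ji}(m)},\qquad \Psi(m)_{ji}=X_i(m)R_{ji}(m).$$
The *Bard–Schweitzer equations* are $m=\Psi(m)$. The *Bard–Schweitzer iteration* is $m^{(t+1)}=\Psi(m^{(t)})$, started from any $m^{(0)}\in S$.

The *standard algorithm*, which approximates the network of Section 2, has $f_0=1$ and $f_j(a)=1+a$ for $j\in\mathcal J$. Assumption 1 also covers $f_j(a)=(1+a)/\mu_j(1+a)$ for any nondecreasing concave service rate $\mu_j$ that is positive on $(0,\infty)$. An example is $\mu_j(x)=\min\{x,s\}$ for a station with $s$ servers. Queue-dependent approximations of this kind are considered in [5, 17].

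By Assumption 1, for all $a,b\ge0$,
$$\frac{f_j(b)}{f_j(a)}\ \text{ lies between }\ 1\ \text{ and }\ \frac{1+b}{1+a}.\tag{3.2}$$

**Lemma 3.1.** (i) *The map $\Psi$ has a fixed point in $S$. For every $m\in S$, we have $\Psi(m)_{ji}>0$ exactly when $(j,i)\in\mathcal K$.*

(ii) *For every $m\in S$, we have $0\le A_{ji}(m)\le N-1$.*

(iii) *Let $\hat m$ be a fixed point, and put $\omega_{ji}=\hat m_{ji}/(1+A_{ji}(\hat m))$. Then*
$$\sum_i\omega_{ji}\le1\qquad\forall j\in\mathcal J_0.\tag{3.3}$$

*Proof.* By (3.2) each $f_j$ is continuous. So $\Psi$ maps the compact convex set $S$ continuously into itself, and Brouwer's theorem gives a fixed point. The positivity statement is immediate from Definition 1.

Part (ii) follows from (3.1) and $0\le m_{jr}\le n_r$.

Since $\hat m_{ji}\le n_i$, we have $1+A_{ji}(\hat m)\ge\hat m_j$ for every $i$. This gives (iii). □

For a fixed point $\hat m$ we write $\hat\Lambda_i=X_i(\hat m)$. In the standard algorithm $\omega_{ji}=D_{ji}\hat\Lambda_i$ at each queue. There, (3.3) says that the approximate throughputs respect the capacity of every server.

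## 4. Relating the algorithm to proportional fairness

This section is motivation, and no later proof depends on it.

Suppose that there is no delay station and that each positive demand at queue $j$ equals $1/C_j$. Walton [22], Theorem 6.1, proves the duality
$$\min_{m\in S}\ \beta(m)=\max\Big\{\sum_in_i\log\lambda_i:\ \sum_iD_{ji}\lambda_i\le1\ \ \forall j\Big\},\qquad \beta(m)=\sum_{j,i}m_{ji}\log\frac{m_{ji}}{D_{ji}m_j}.$$
The right-hand side is the proportionally fair optimization problem. If $\Lambda^{\rm PF}$ is its solution, then the minimizers of $\beta$ form the set
$$\mathcal M(n)=\{m\in S:\ m_{ji}=\Lambda_i^{\rm PF}D_{ji}m_j\ \ \forall j,i\}.$$
He also shows that the scaled state of the network concentrates on $\mathcal M(n)$ as the population grows.

When queues are long, $1+A_{ji}(m)$ is close to $m_j$. If we make this replacement in Definition 1, then every point of $\mathcal M(n)$ becomes a fixed point. The duality suggests why the iteration should be stable. The convexity of $\beta$ is expressed by
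$$\sum_jh(m'_j,m_j)\le H(m',m),$$
which says that the queue totals carry no more relative entropy than the full state. An iteration reads only these totals. It passes the error at queue $j$ to class $i$ with weight $D_{ji}\Lambda_i^{\rm PF}$. The capacity constraints say that these weights sum to at most one. So an iteration should not increase relative entropy.

Two difficulties remain. First, $\mathcal M(n)$ can contain many points, so the limiting iteration need not contract and does not suggest uniqueness. Second, at finite populations each class sees a different total. For $r\ne i$, the derivative of $\log(1+A_{ji})$ in $m_{jr}$ is $1/(1+A_{ji})$, which is not symmetric in $i$ and $r$. So no evident function plays the part of $\beta$.

We will therefore keep the two inequalities and dispense with the optimization problem. The capacity constraints survive as (3.3). Strict contraction will come from the $1$ in $1+A_{ji}$, which is the arriving customer's own service.

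## 5. Contraction to a unique solution

Let $\hat m$ be any fixed point of $\Psi$. For $m\in S$ and $(j,i)\in\mathcal K$, put
$$w_{ji}=\frac{R_{ji}(m)}{R_{ji}(\hat m)},\qquad z_i=\frac{\hat\Lambda_i}{X_i(m)}.$$
In this section, a sum over $j$ that involves $w_{ji}$ is restricted to $(j,i)\in\mathcal K$.

The first lemma divides the error in a class's residence times between its new state and its throughput.

**Lemma 5.1.** *For each class $i$,*
$$H^i(\hat m,\Psi(m))+n_i\,\phi(z_i)=\sum_j\hat m_{ji}\,\phi(w_{ji}).$$

*Proof.* Since $\hat m_{ji}=\hat\Lambda_iR_{ji}(\hat m)$, Definition 1 gives
$$\Psi(m)_{ji}=\hat m_{ji}\,\frac{w_{ji}}{z_i},\qquad z_i=\frac1{n_i}\sum_j\hat m_{ji}w_{ji}.\tag{5.1}$$
The second equation follows by summing the first over $j$. Both $\hat m$ and $\Psi(m)$ vanish off $\mathcal K$ and give class $i$ total mass $n_i$. Hence
$$H^i(\hat m,\Psi(m))=\sum_j\hat m_{ji}\log\frac{z_i}{w_{ji}}.\tag{5.2}$$
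Adding $n_i\phi(z_i)=\sum_j\hat m_{ji}(w_{ji}-1-\log z_i)$ gives the result. □

The second lemma supplies the strict contraction.

**Lemma 5.2.** *For $a,b\in[0,N-1]$ and $j\in\mathcal J_0$,*
$$\phi\Big(\frac{f_j(b)}{f_j(a)}\Big)\le\gamma\,\frac{h(a,b)}{1+a}.$$

*Proof.* By (3.2) and the shape of $\phi$, the left-hand side is at most
$$\phi\Big(\frac{1+b}{1+a}\Big)=\frac{h(1+a,1+b)}{1+a}.$$
Differentiating in $b$ shows that
$$h(1+a,1+b)=\int_{a\wedge b}^{a\vee b}\frac{|x-a|}{1+x}\,dx,\qquad h(a,b)=\int_{a\wedge b}^{a\vee b}\frac{|x-a|}{x}\,dx.$$
The first integrand is $x/(1+x)$ times the second, and $x/(1+x)\le\gamma$ for $x\le N-1$. □

**Proposition 5.1.** *For every $m\in S$ and every class $i$,*
$$H^i(\hat m,\Psi(m))+n_i\,\phi(z_i)\le\gamma\sum_{j\in\mathcal J_0}\omega_{ji}\,H_j(\hat m,m),\tag{5.3}$$
$$H^i(\hat m,\Psi(m))\le2n_i\log N.\tag{5.4}$$

*Proof.* By (3.1), $A_{ji}(m)$ is a linear combination of $m_{j1},\dots,m_{jI}$ with coefficients in $[0,1]$. So (1.1) gives
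$$h\big(A_{ji}(\hat m),A_{ji}(m)\big)\le H_j(\hat m,m).$$
By Lemma 3.1(ii) we may apply Lemma 5.2 with $a=A_{ji}(\hat m)$ and $b=A_{ji}(m)$. This yields
$$\hat m_{ji}\,\phi(w_{ji})\le\gamma\,\omega_{ji}\,H_j(\hat m,m).$$
Summing over $j$ and using Lemma 5.1 proves (5.3).

By (3.2) and Lemma 3.1(ii), each $w_{ji}$ lies in $[1/N,N]$. By (5.1), so does $z_i$. Now (5.4) follows from (5.2). □

We can now prove our main theorem.

**Theorem 5.1.** *Under Assumption 1, the Bard–Schweitzer equations have exactly one solution $\hat m\in S$. For every $m\in S$,*
$$H(\hat m,\Psi(m))+\sum_in_i\,\phi\Big(\frac{\hat\Lambda_i}{X_i(m)}\Big)\le\Big(1-\frac1N\Big)H(\hat m,m).\tag{5.5}$$
*From every starting point the iteration converges to $\hat m$, and for $t\ge1$*
$$H(\hat m,m^{(t)})\le2N\log N\,\Big(1-\frac1N\Big)^{t-1}.\tag{5.6}$$

*Proof.* Let $\hat m$ be a fixed point, which exists by Lemma 3.1. Summing (5.3) over $i$ and applying (3.3) gives (5.5).

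Suppose that $m'$ is also a fixed point. By (5.4), $H(\hat m,m')=H(\hat m,\Psi(m'))$ is finite. By (5.5), $H(\hat m,m')\le\gamma H(\hat m,m')$. So $H(\hat m,m')=0$ and $m'=\hat m$.

Finally, (5.4) gives (5.6) for $t=1$, and (5.5) gives it for all later $t$. Convergence follows from (1.2). □

## 6. Speed of convergence

Performance measures are usually wanted to a given relative accuracy, even when some queues are nearly empty. The entropy bound provides this.

**Theorem 6.1.** *For $t\ge1$ let*
$$\eta_t=2N\sqrt{\log N}\;e^{-(t-1)/(2N)}.$$
*Then $\|m^{(t)}-\hat m\|\le\eta_t$ and, for all $(j,i)\in\mathcal K$,*
$$\Big|\log\frac{R_{ji}(m^{(t)})}{R_{ji}(\hat m)}\Big|\le\eta_t,\qquad\Big|\log\frac{X_i(m^{(t)})}{\hat\Lambda_i}\Big|\le\eta_t,\qquad\Big|\log\frac{m^{(t+1)}_{ji}}{\hat m_{ji}}\Big|\le2\eta_t.$$
*Thus, for $0<\varepsilon<1$, every output has relative error at most $\varepsilon$ after $O(N\log(N/\varepsilon))$ iterations. The implied constant is universal.*

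*Proof.* The first bound follows from (1.2) and (5.6). Take $m=m^{(t)}$. By (3.2) and (3.1),
$$|\log w_{ji}|\le|A_{ji}(m)-A_{ji}(\hat m)|\le\|m-\hat m\|\le\eta_t.$$
The other two bounds follow from (5.1). □

**Remark 1.** Take one class and two identical single-server queues. The standard algorithm gives
$$m_1^{(t+1)}-\frac N2=\frac{N-1}{N+1}\Big(m_1^{(t)}-\frac N2\Big).$$
So of order $N\log(1/\varepsilon)$ iterations can be necessary.

In practice one stops when successive iterates are close. The next result justifies this rule.

**Corollary 6.1.** *Suppose that $m\in S$ is positive exactly on $\mathcal K$, and that $|\log(\Psi(m)_{ji}/m_{ji})|\le\delta$ on $\mathcal K$. Then $\|m-\hat m\|\le2N^2\delta$.*

*Proof.* Put $g_{ji}=\log(\Psi(m)_{ji}/m_{ji})$ on $\mathcal K$. Since $\log x\le x-1$, we have $\sum m_{ji}g_{ji}\le0$. So by (5.5),
$$\frac{H(\hat m,m)}N\le H(\hat m,m)-H(\hat m,\Psi(m))=\sum\hat m_{ji}g_{ji}\le\sum(\hat m_{ji}-m_{ji})g_{ji}\le\delta\,\|m-\hat m\|.$$
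Now apply (1.2). □

So far we have discarded the throughput term in (5.5). It gives a bound that does not depend on the population at all.

**Corollary 6.2.** *Start from $m^{(0)}_{ji}=n_i/(J+1)$. Let $\bar X_i$ be the harmonic mean of $X_i(m^{(0)}),\dots,X_i(m^{(t-1)})$. Then*
$$\sum_i\frac{n_i}N\,\phi\Big(\frac{\hat\Lambda_i}{\bar X_i}\Big)\le\frac{\log(J+1)}t.$$

*Proof.* Since $\hat m_{ji}\le n_i$, we have $H(\hat m,m^{(0)})\le N\log(J+1)$. Sum (5.5) over the first $t$ iterates and use the convexity of $\phi$. □

One may also update the classes one at a time. Define a *sweep* as follows. For $i=1,\dots,I$ in turn, replace the class $i$ entries of the current state $m$ by those of $\Psi(m)$.

**Proposition 6.1.** *From any starting point, the state $m$ after $t\ge1$ sweeps satisfies*
$$H(\hat m,m)\le2N^2\log N\,\gamma^{t-1}.$$

The proof is in the Appendix.

**Remark 2.** Take $n_i=1$ for all $i$, no delay station, and $f_j(a)=\alpha+a$. A sweep is then the CVB0 update of Asuncion et al. [1] for one document in a topic model with fixed topics. Assumption 1 holds when $\alpha\ge1$. In that range, therefore, this update has a unique fixed point and converges to it.

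**Remark 3.** The algorithm is often extended to first come first served queues with class-dependent mean service times [2, 18]. Such networks do not have product form. Appendix A.3 gives an example with six customers in which the extended equations have more than one solution.

## 7. Accuracy of the solution

In this section we consider the standard algorithm and compare it with the network of Section 2. We now use the flow side of the duality.

With a delay station, the proportionally fair problem is to maximize $\sum_i(n_i\log\lambda_i-D_{0i}\lambda_i)$ subject to the capacity constraints. Its optimal solution and Lagrange multipliers $q_j$ satisfy
$$\frac{n_i}{\lambda_i}=D_{0i}+\sum_{j\in\mathcal J}D_{ji}q_j,\qquad \sum_iD_{0i}\lambda_i+\sum_{j\in\mathcal J}q_j=N.$$
Both the network and its approximation satisfy these conditions up to one extra customer at each queue. We make this precise as follows.

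**Definition 2.** Let $\lambda\in(0,\infty)^{\mathcal I}$ and $q\in\mathbb R_+^{\mathcal J}$, and put $\rho_j=\sum_iD_{ji}\lambda_i$. The pair $(\lambda,q)$ is *nearly fair* if
$$\rho_j\le\min\{1,q_j\}\qquad\forall j\in\mathcal J,\tag{7.1}$$
$$\frac{n_i}{\lambda_i}\le D_{0i}+\sum_{j\in\mathcal J}D_{ji}(1+q_j)\qquad\forall i\in\mathcal I,\tag{7.2}$$
$$\sum_iD_{0i}\lambda_i+\sum_{j\in\mathcal J}q_j=N.\tag{7.3}$$

**Lemma 7.1.** *If $(\lambda,q)$ and $(\lambda',q')$ are nearly fair, then*
$$\sum_in_i\Big(\frac{\lambda'_i}{\lambda_i}+\frac{\lambda_i}{\lambda'_i}-2\Big)\le2\sum_{j\in\mathcal J}\rho_j\rho'_j.$$

*Proof.* Multiply (7.2) by $\lambda'_i$ and sum over $i$. Using (7.3) for the second pair, we get
$$\sum_in_i\frac{\lambda'_i}{\lambda_i}\le N-\sum_jq'_j+\sum_j\rho'_j(1+q_j).$$
Add the same inequality with the two pairs exchanged. The sum in the lemma is then at most
$$\sum_j\big[\rho_j+\rho'_j-(1-\rho'_j)q_j-(1-\rho_j)q'_j\big].$$
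By (7.1), replacing $q_j$ by $\rho_j$ and $q'_j$ by $\rho'_j$ cannot decrease this expression. After the replacement, the $j$th term equals $2\rho_j\rho'_j$. □

Let $\hat U_j=\sum_iD_{ji}\hat\Lambda_i$ be the utilization of queue $j$ that the algorithm predicts.

**Theorem 7.1.** *For every network of Section 2,*
$$\sum_in_i\,\frac{(\hat\Lambda_i-\Lambda_i)^2}{\hat\Lambda_i\Lambda_i}\le2\sum_{j\in\mathcal J}U_j\hat U_j\le2\sum_{j\in\mathcal J}\hat U_j\le2J.\tag{7.4}$$
*In particular,*
$$\sum_i\frac{n_i}N\Big(\log\frac{\hat\Lambda_i}{\Lambda_i}\Big)^2\le\frac{2J}N,\qquad\max\Big\{\frac{\hat\Lambda_i}{\Lambda_i},\frac{\Lambda_i}{\hat\Lambda_i}\Big\}\le2+\frac{2J}{n_i}\quad\forall i.\tag{7.5}$$

*Proof.* We first show that $(\Lambda,(Q_j)_{j\in\mathcal J})$ is nearly fair. By (2.2), $U_j=\mathbb P(M_j>0)\le\min\{1,Q_j\}$, which is (7.1). Condition (7.2) is (2.5). Condition (7.3) follows from (2.2) by counting customers.

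The pair $(\hat\Lambda,(\hat m_j)_{j\in\mathcal J})$ is also nearly fair. We have $\hat U_j=\sum_i\omega_{ji}$, so (7.1) follows from (3.3) and $\omega_{ji}\le\hat m_{ji}$. Condition (7.2) follows from Definition 1 and $A_{ji}(\hat m)\le\hat m_j$. Condition (7.3) holds because $\hat m_{0i}=D_{0i}\hat\Lambda_i$ and $\hat m\in S$.

Lemma 7.1 now gives (7.4). For $r>0$, we have $(\log r)^2\le r+1/r-2$ and $\max\{r,1/r\}\le r+1/r$. These give (7.5). □

The bound $2\sum_j\hat U_j$ can be computed from the algorithm's own output. Note also that the first bound in (7.5) does not require any individual class to be large.

We now ask whether (7.5) can be improved. The set $\mathcal M(n)$ suggests where to look. When it contains many points, the network spreads its distribution across the set, while the algorithm selects a single point. We construct a network in which $\mathcal M(n)$ is a line segment. The exact mean lies in the middle, and the algorithm selects a point near one end. A single additional customer then detects the difference.

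**Theorem 7.2.** (i) *For each $J\ge1$ there is a sequence of networks with $J$ queues along which*
$$\sum_in_i\Big(\log\frac{\hat\Lambda_i}{\Lambda_i}\Big)^2\longrightarrow\Big(1-\sqrt{2/\pi}\Big)^2J.$$

(ii) *For each $J\ge3$ there is a sequence of networks with $J$ queues and no delay station, each having a class $*$ with one customer, along which*
$$\liminf\frac{\hat\Lambda_*}{\Lambda_*}\ge\frac{J-1}4.$$

The proof is in Appendix A.1. Together, Theorems 7.1 and 7.2 show that, for $J\ge3$, the worst-case multiplicative error in a class's throughput lies between $(J-1)/4$ and $2J+2$.

## APPENDIX

### A.1. Proof of Theorem 7.2

*Proof of* (i). Take $J$ classes, each with $\nu$ customers. Class $i$ has demand $\nu$ at the delay station, demand $1$ at queue $i$, and no other demand. The classes do not interact in either model.

Let $\Pi$ be a Poisson random variable with mean $\nu$. By (2.1), $M_{0i}$ is distributed as $\Pi$ conditioned on $\Pi\le\nu$. By (2.2), Stirling's formula and the central limit theorem,
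$$1-\Lambda_i=\frac{\mathbb P(\Pi=\nu)}{\mathbb P(\Pi\le\nu)}\sim\sqrt{\frac2{\pi\nu}}\qquad\text{as }\nu\to\infty.$$

In the approximate model $\hat m_{0i}=\nu\hat\Lambda_i$, so the equation at queue $i$ reads
$$\nu(1-\hat\Lambda_i)=\hat\Lambda_i\big(1+(\nu-1)(1-\hat\Lambda_i)\big).$$
Its solution in $(0,1)$ is given by $1-\hat\Lambda_i=1/(1+\sqrt\nu)$. Therefore
$$\nu\Big(\log\frac{\hat\Lambda_i}{\Lambda_i}\Big)^2\to\Big(1-\sqrt{2/\pi}\Big)^2$$
for each of the $J$ classes. □

*Proof of* (ii). Put $k=J-1\ge2$, and label the queues $1,\dots,k$ and $*$. For each $a\in\{1,\dots,k\}$ there is a class $a$ with $\nu$ customers. It has demand $1/k$ at queue $*$, and demand $1/(k-1)$ at each queue $b\in\{1,\dots,k\}\setminus\{a\}$. There is also a class $*$ with one customer, whose only demand is $1$ at queue $*$.

We first bound the exact throughput. In the notation of Lemma 2.1, $y_*=u_*$ and
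$$y_a=\frac{u_*}k+\frac1{k-1}\sum_{b\ne a}u_b,$$
where $a$ and $b$ range over $\{1,\dots,k\}$. It follows that
$$\sum_ay_a=u_*+\sum_au_a,\qquad u_a=\sum_by_b-(k-1)y_a-\frac{u_*}k.$$
So $u\mapsto(u_*,y_1,\dots,y_k)$ is a linear bijection. It takes the positive orthant onto the region $0\le u_*\le kY$, where
$$Y=\min_a\Big(\sum_by_b-(k-1)y_a\Big).$$

Make this change of variables in (2.4), for both $B_n$ and $B_{n-e_*}$, and integrate out $u_*$. With $Y_+=\max\{Y,0\}$, we obtain
$$\frac1{\Lambda_*}=\frac{B_n}{B_{n-e_*}}=\frac k2\cdot\frac{\mathbb E\,Y_+^2}{\mathbb E\,Y_+}\ge\frac k2\,\mathbb E\,Y_+\ge\frac k2\,\mathbb EY.\tag{A.1}$$
Here $y_1,\dots,y_k$ are independent gamma random variables with shape $\nu+1$ and scale $1$. As $\nu\to\infty$, each $y_a/\nu$ tends to $1$ in $L^1$. Hence $\mathbb EY/\nu\to1$.

We now find the approximate throughput. By Theorem 5.1 the solution is unique, so it is invariant under permutations of $\{1,\dots,k\}$. Thus, for some $\theta\in(0,1)$, each class $a$ has a fraction $\theta$ of its customers at queue $*$ and spreads the rest equally over its other queues. The totals are
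$$\hat m_*=1+k\nu\theta,\qquad\hat m_b=\nu(1-\theta).$$
The residence time of class $a$ at queue $*$, and its total residence time elsewhere, are respectively
$$\frac{2+(k\nu-1)\theta}k\qquad\text{and}\qquad1+\Big(\nu-\frac1{k-1}\Big)(1-\theta).$$
At a fixed point these are in the ratio $\theta:(1-\theta)$. The terms in $\nu$ cancel, leaving
$$\frac2{k\theta}=\frac1{1-\theta}-\frac1{k(k-1)}.$$
If $\theta>2/k$, then the left-hand side is below $1$, while the right-hand side exceeds $1+2/k-1/(k(k-1))>1$. So $\theta\le2/k$, and
$$\frac1{\hat\Lambda_*}=1+k\nu\theta\le1+2\nu.$$
With (A.1), this gives $\liminf_{\nu\to\infty}\hat\Lambda_*/\Lambda_*\ge k/4$. □

### A.2. Proofs of additional results

*Proof of Lemma 2.1.* For integer $m\in S$ and $u\in\mathbb R_+^{\mathcal J}$, consider
$$p(m,u)=\frac1{B_n}\prod_{j\in\mathcal J}u_j^{m_j}e^{-u_j}\prod_{j\in\mathcal J_0,\,i\in\mathcal I}\frac{D_{ji}^{m_{ji}}}{m_{ji}!}.$$
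Integrating out $u$ gives (2.1), so $p$ is a joint probability density. Given $m$, the variable $u_j$ is gamma distributed with mean $1+m_j$. Hence $\mathbb Eu_j=1+Q_j$.

Summing out $m$ by the multinomial theorem shows that the density of $u$ is $B_n^{-1}$ times the integrand in (2.4). This proves (2.4), and the same calculation applies to $n-e_i$. Therefore, by Jensen's inequality,
$$\Lambda_i=\frac{B_{n-e_i}}{B_n}=\mathbb E\Big[\frac{n_i}{y_i(u)}\Big]\ge\frac{n_i}{y_i(\mathbb Eu)}.$$
This is (2.5). □

*Proof of Proposition 6.1.* We adapt the comparison of Jacobi and Gauss–Seidel iterations due to Stein and Rosenberg [21]. By (5.4), after any sweep the state satisfies $H(\hat m,m)\le2N\log N$. So all the terms below are finite from the second sweep onward.

Let $E_{jr}$ and $E'_{jr}$ be the values of $h(\hat m_{jr},m_{jr})$ before and after such a sweep. When class $i$ is updated, the classes $r<i$ already have their new values. So (5.3) gives
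$$\sum_jE'_{ji}\le\gamma\sum_j\omega_{ji}\Big(\sum_{r<i}E'_{jr}+\sum_{r\ge i}E_{jr}\Big).$$
Put $c_{jr}=1-\gamma\sum_{i>r}\omega_{ji}$. Summing over $i$ and rearranging,
$$\sum_{j,r}c_{jr}E'_{jr}\le\gamma\sum_{j,r}E_{jr}\sum_{i\le r}\omega_{ji}.$$
By (3.3), we have $\sum_{i\le r}\omega_{ji}\le c_{jr}$ and $1/N\le c_{jr}\le1$. Hence each sweep multiplies $\sum_{j,r}c_{jr}E_{jr}$ by at most $\gamma$, and this sum lies between $H(\hat m,m)/N$ and $H(\hat m,m)$. The result follows. □

### A.3. An example without product form

Suppose that class $i$ makes $V_{ji}$ visits per cycle to a first come first served queue $j$, with mean service time $s_{ji}$. The extension mentioned in Remark 3 uses the residence times
$$R_{ji}(m)=V_{ji}\Big(s_{ji}+\sum_rs_{jr}m_{jr}-\frac{s_{ji}m_{ji}}{n_i}\Big).$$

Take two queues and two classes, with three customers in each class. Let
$$V_{11}=V_{22}=v,\qquad V_{12}=V_{21}=1,\qquad s_{11}=s_{22}=1,\qquad s_{12}=s_{21}=s.$$
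Write $p=m_{11}/3$ and $q=m_{22}/3$. The fixed point equations are
$$\frac p{1-p}=v\,\frac{1+2p+3s(1-q)}{s(3-2p)+3q}$$
and the same equation with $p$ and $q$ exchanged.

For $(p,q)=(1/10,\,3/10)$, both hold for some $v>0$ exactly when
$$\frac{(16+27s)(9+28s)}{(12+21s)(3+24s)}=\frac{27}7.$$
The left-hand side equals $4$ at $s=0$ and is below $2$ at $s=1$. So this equation has a root $s\in(0,1)$. For that network, $(1/10,\,3/10)$ and $(3/10,\,1/10)$ are distinct solutions.
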